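# Multiple watchman routes in a simple polygon: a PTAS, and strong NP-hardness for two watchmen

Claude

*Autonomous unpublished manuscript*

**Abstract.** The k-watchman problem asks for k tours that together see a simple polygon, minimizing the longest length or the total length. We give a polynomial-time approximation scheme (PTAS) for every fixed k, for both objectives, with or without given starting points. The best previous ratios for two watchmen were about 3.571 and 4.571. We also prove that all these problems are strongly NP-hard for every k ≥ 2 and have no FPTAS unless P = NP. In particular, this settles the open complexity of the min-sum two-watchman problem.

## 1. Introduction

Let P be a closed simple polygon with n vertices and rational coordinates. Two points *see* each other if the segment between them lies in P. Write V(A) for the set of points that see some point of A. A *tour* is a closed polygonal curve γ in P, possibly a single point, and |γ| is its length.

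A *solution* consists of tours γ₁,…,γ_k with ⋃V(γ_i) = P. The *min-max* problem minimizes max|γ_i|, and the *min-sum* problem minimizes Σ|γ_i|. In the *anchored* version, γ_i must pass through a given depot s_i ∈ P. In the *floating* version there are no depots.

### Previous results

For k = 1 the problem is solvable in polynomial time; see [6]. If k is part of the input, the floating problem contains the art gallery problem, so no approximation ratio is achievable unless P = NP. For fixed k ≥ 2, the best results I know are these.

- **Hardness.** Mitchell and Wynters [11] proved in 1991 that the min-max problem is weakly NP-hard for k = 2. Whether the min-sum problem for k = 2 is polynomial has remained open, as stated by Nilsson and Packer [12].
- **Two watchmen.** For min-max, Nilsson and Packer [12] obtained ratios 6.922 (anchored) and 5.969 (floating). In 2026, Brötzner, Nilsson and Schmidt [5] improved these to 2 + π/2 ≈ 3.571 and 3 + π/2 ≈ 4.571. Doubling a min-max ratio gives a min-sum ratio.
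- **More watchmen.** Mitchell and Nguyen [10] gave a min-max FPTAS when all watchmen share one depot on the boundary. In that case the union of the tours is connected, and it suffices to visit all essential cuts. For k ≥ 3 with distinct depots or no depots, I know of no approximation algorithm in general simple polygons. The method of [12] does not extend, because three tours can see all of ∂P without seeing all of P.

### New results

Throughout, k is fixed, hidden constants may depend on k, and N is the bit length of the input.

**Theorem 1.** The min-max and min-sum k-watchman problems, anchored or floating, can be approximated within a factor 1 + ε in time $(n/\varepsilon)^{O(\varepsilon^{-3/2})}N^{O(1)}$.

**Theorem 2.** For every k ≥ 2, all four problems are NP-hard, even with polynomially bounded integer coordinates. None has an FPTAS unless P = NP.

Theorem 1 follows from a result that also covers partial visibility.

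**Theorem 3.** Given depots s_i and budgets B_i, let L = max B_i. Within the time bound of Theorem 1, one can compute tours through the depots, of lengths at most B_i + εL, that see at least as much area as any tours through the depots of lengths at most B_i.

### Method and credit

The algorithm builds on the method of Huynh, Mitchell, Nguyen and Polishchuk [9] for one watchman with an area quota or a length budget. They round a geodesically convex tour *outward*, so that no visibility is lost. They then use convexity to show that the overlap in visibility between two parts of the tour has a short description. A dynamic program can therefore add up the area seen, without using essential cuts.

Their description does not account for overlaps between different tours. We instead describe what a tour sees through a diagonal of P. After outward rounding to m fixed directions, this information is determined by O(m) points (Lemma 6). We can then add up the area seen by all tours, one triangle at a time.

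Several other ingredients have precedents. Fixed-direction outer approximation was used for TSP with hyperplane neighborhoods [1]. Averaging over cutting lines is as in [2]. Real algebraic methods for a fixed number of guards appear in [7]. Rooms with spikes are a standard tool for guarding reductions [4].

Sections 2–6 prove Theorems 3 and 1. Section 7 proves Theorem 2 and can be read independently.

## 2. Rounding a tour outward

Any two points a, b ∈ P are joined by a unique shortest path π(a,b) in P. A set is *g-convex* if it contains the shortest path between any two of its points. Intersections of g-convex sets are g-convex. A *chord* is a segment with endpoints on ∂P and all other points in the interior of P. It splits P into two closed *sides*, both g-convex.

For a vector u ≠ 0, a *u-fiber* is a connected component of the intersection of P with a line perpendicular to u. A *u-set* is a path-connected union of u-fibers.

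**Lemma 4.** Let Y be a u-set.

(a) If p, p′ ∈ Y, the segments pz and zp′ lie in P, and ⟨u,p⟩ < ⟨u,z⟩ < ⟨u,p′⟩, then z ∈ Y.

(b) Y is g-convex.

*Proof.* Suppose a polygonal path in P meets a fiber f exactly once, crossing the line of f there. We claim that every path in P with the same endpoints meets f. Otherwise the two paths form a closed curve in P that crosses f once. Extend f slightly at both ends, to points outside P. The winding numbers of the curve at these two points differ by one. But both are zero, since the complement of P is connected and unbounded. This proves the claim, and (a) follows.

For (b), take a path α ⊆ Y from a to b, and a fiber f that meets π(a,b). We show that f meets α. We may assume a ∉ f. Let z be the first point of π(a,b) on f. The edge arriving at z is not parallel to f. For z′ on that edge just before z, the fiber through z′ meets π(a,b) in a connected set, hence only in z′. By the claim, this fiber meets α. Letting z′ tend to z, compactness shows that f meets α. ∎

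### Patchworks

Fix a triangulation of P and a scale L > 0. Assume that 1/ε is an integer and is at least 10. Choose a set D of $m=O(\varepsilon^{-1/2})$ rational vectors, one of them vertical, such that

$$|v|\le\sum_{u\in D}|\langle u,v\rangle|\le(1+\varepsilon)|v|\qquad\text{for all }v.\tag{1}$$

For m equally spaced unit vectors in a half-turn, this sum varies by a factor 1 + O(m⁻²) over unit vectors v. Scaling and a small perturbation therefore give D.

Put δ = ε²L/(mn²). The *grid lines* of an *anchor* a ∈ P are the lines ⟨u, x−a⟩ = jδ, where u ∈ D, j ∈ ℤ and |jδ| ≤ 3L.

A *piece* in a triangle Δ is a polygon of positive area obtained by intersecting Δ with one closed slab between grid lines for each u ∈ D. A piece has at most 2m + 3 edges, and there are $(n/\varepsilon)^{O(m)}$ possible pieces.

A *patchwork* K selects a nonempty subtree of the dual tree of the triangulation, and a piece C_Δ in each selected triangle. The pieces of adjacent selected triangles must meet their common diagonal in the same segment of positive length, called a *seam*. Put C_Δ = ∅ for unselected triangles. We also write K for the union of the pieces.

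Splicing the boundaries of the pieces along the seams gives a tour that traces ∂K. It consists of the edges that are not seams, and it repeats no point except possibly vertices of P. It sees all of V(K), because every fiber that meets K meets ∂K.

Call K *rounded* if there is a set U such that:

- U is relatively open in P and is an intersection of u-sets with u ∈ D;
- C_Δ is the closure of U ∩ Δ for every Δ.

By Lemma 4, U is g-convex. Hence U ∩ Δ is convex and contains the interior of C_Δ.

**Lemma 5.** Let γ be a tour through a with |γ| ≤ 4L. Let S ⊇ γ be either P or a side of a horizontal chord c that contains a and no vertex of P. There is a rounded patchwork K ⊆ S with anchor a that contains a neighborhood of γ in S and satisfies

$$|\partial K|\le(1+\varepsilon)|\gamma|+24\varepsilon^2L.$$

*Proof.* For u ∈ D, call ⟨u, x−a⟩ the *level* of x. A *band* is a connected component of the set of points of P with level in ((j−1)δ, (j+1)δ), for some integer j. Let U_u be the union of the bands that meet γ. This is a relatively open u-set containing γ.

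Let S° = P in the first case and S° = S∖c in the second. It is a relatively open u-set for the vertical vector u. Put U = S° ∩ ⋂U_u, and let K be its closure. Then S ∩ ⋂U_u ⊆ K ⊆ S.

The set U_u ∩ Δ is convex and is a union of intersections of Δ with open grid slabs. If nonempty, it is therefore the intersection of Δ with a single open grid slab. The chord c also lies on a grid line. So the closure of each nonempty U ∩ Δ is a piece.

Since U is connected, the triangles that it meets form a subtree, and U meets every diagonal e between two of them. Since U is relatively open, U ∩ e has positive length. Both pieces meet e in the closure of U ∩ e. Thus K is a rounded patchwork.

To bound the length, fix u and let F be the union of the u-fibers that meet γ. By Lemma 4, the levels of F ∩ Δ form an interval. Call the endpoints of these intervals and the levels of the vertices of P *critical*. There are at most 3n critical levels.

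We claim that if t is at distance at least 2δ from all critical levels, then every fiber f ⊆ U_u of level t meets γ. Indeed, f lies in a band that meets γ and whose range of levels contains no critical level. This band is a trapezoid with one fiber at each level, and a triangle Δ that meets f meets all these fibers. The level interval of F ∩ Δ meets the range of the band and has no endpoint in it. It therefore contains t, and so f ⊆ F.

Now ignore the finitely many levels of vertices of P, γ and the pieces. A fiber that meets γ is crossed by γ at least twice. A fiber meets ∂K only if it meets U, and then at most twice, because U is g-convex. So at the levels covered by the claim, ∂K has no more crossings than γ. The remaining levels have measure at most 12nδ, and ∂K has at most 2n crossings at each.

The integral of the number of crossings is the total variation of the level along the curve. Hence this variation is at most 24n²δ larger on ∂K than on γ. Sum over u ∈ D and apply (1). ∎

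## 3. What a patchwork sees through a diagonal

Fix q anchors. Let X be the set of all crossing points among their grid lines and the lines supporting edges of the triangulation. It contains the vertices of all possible pieces, and $|X|=(qn/\varepsilon)^{O(1)}$.

A line is *generic* if it avoids X. Two generic lines are in the same *class* if they partition X in the same way. There are O(|X|²) classes. Let 𝓛(A) be the set of generic lines that meet A. If A is a piece or a diagonal, then 𝓛(A) is a union of classes.

Let e be a diagonal bounding Δ, and let P′ be the side of e not containing Δ. A generic line ℓ crossing e contains a chord c_ℓ of P′ that starts on e. The *view* R_K(Δ,e) is the set of these lines ℓ for which c_ℓ meets a piece of K belonging to a triangle of P′.

Let Δ′ be the triangle across e. Following a line through Δ′ gives

$$R_K(\Delta,e)=\mathcal L(e)\cap\Big(\mathcal L(C_{\Delta'})\cup\bigcup_{e'\ne e}R_K(\Delta',e')\Big),\tag{2}$$

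where e′ ranges over the other diagonals bounding Δ′. By induction on the size of P′, these equations determine the views uniquely, and each view is a union of classes.

**Lemma 6.** For each (Δ,e), one can list in time $|X|^{O(m)}N^{O(1)}$ a family of $|X|^{O(m)}$ unions of classes that includes R_K(Δ,e) for every rounded patchwork K with one of the given anchors.

*Proof.* Choose one representative of each class crossing e, not perpendicular to any u ∈ D. Direct its chord away from e. The directions perpendicular to D divide the chords into at most m + 1 angular *sectors*. Within a sector, each function ⟨u,·⟩ is strictly increasing along all chords or strictly decreasing along all chords.

Let U witness that K is rounded, and put U′ = U ∩ P′. This set is g-convex. A representative belongs to the view exactly when its chord meets U′.

Fix a sector. Let c₁,…,c_t be its chords that meet U′, and suppose t ≥ 1. Let A_j be the closed right side of c_j in P′. Picture e horizontal, with the chords leaving it upward. The right endpoint r of e lies in every A_j.

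*Step 1: U′ ∩ A_i ∩ A_j ≠ ∅ for all i, j.* Assume that c_j starts at or to the right of the start of c_i. Choose p ∈ c_i ∩ U′ and p′ ∈ c_j ∩ U′. We are done if p ∈ A_j or p′ ∈ A_i.

Otherwise c_j starts in A_i and leaves it, so it crosses c_i from right to left at a point z before p′. After z, the chord c_i runs in A_j. Thus p comes before z on c_i. Every ⟨u,·⟩ with u ∈ D is then strictly monotone along the path p, z, p′. Lemma 4(a) gives z ∈ U, so z is the required point.

*Step 2: U′ ∩ A₁ ∩ … ∩ A_t ≠ ∅.* We use induction. Suppose p ∈ U′ ∩ A₁ ∩ … ∩ A_{j−1} and p ∉ A_j. Consider the intervals c_j ∩ U′ and c_j ∩ A_i, for i < j, on the segment c_j.

The path π(p,r) meets c_j in a point of every A_i with i < j. For each i < j, the shortest path from p to a point of U′ ∩ A_i ∩ A_j meets c_j in a point of U′ ∩ A_i. So the intervals intersect pairwise. They therefore have a common point, which completes the induction.

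*Step 3: the list.* By Step 2 and symmetry, there are p⁺, p⁻ ∈ U′ with p⁺ on the right side and p⁻ on the left side of every c_j. Conversely, any chord with p⁺ on its right and p⁻ on its left meets the connected set U′.

So in each sector the view is empty or is determined by two points. Only the faces containing these points in the subdivision of P′ by the representative chords matter. There are $|X|^{O(1)}$ faces, counting all dimensions. Enumerate the choices for all sectors. ∎

## 4. The dynamic program

Given patchworks K₁,…,K_q, call x *generically seen* if a segment in P on a generic line joins x to some K_j. The area of these points is the *score*. The score is at most the area seen by the patchworks.

**Lemma 7.** If ⋃K_j contains a neighborhood in P of a union Γ of tours, then the score is at least the area of V(Γ).

*Proof.* Discarding a set of area zero, consider x ∈ V(Γ)∖Γ on no line through two points of X. Let x see y ∈ Γ. The line xy contains at most one point of X. Move y slightly toward x, into the interior of ⋃K_j.

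The segment xy now touches ∂P in at most one point. Such a point is a vertex whose two edges lie on the same side of the line. A small rotation about x, in a suitable sense, gives a segment in P on a generic line that ends in ⋃K_j. ∎

Define cost(K) by rounding the length of each edge of ∂K up to a multiple of δ and adding. There are at most n(2m+3) edges, so

$$|\partial K|\le\operatorname{cost}(K)\le|\partial K|+2\varepsilon^2L.$$

A *base* is a single point of P, or a segment of a horizontal chord that contains no vertex of P. Given bases σ_j = a_jb_j for j = 1,…,q, call (K₁,…,K_q) *admissible* if K_j has anchor a_j, σ_j ⊆ ∂K_j, and all views belong to the lists of Lemma 6.

**Lemma 8.** In time $(qn/\varepsilon)^{O(qm)}N^{O(1)}$ one can find, for every attainable vector of costs at most 5L, an admissible tuple of maximum score with those costs.

*Proof.* For each j, guess a *root* triangle whose piece in K_j contains a_j. The *state* of a triangle Δ records, for each j, a piece or ∅, and a listed view for each diagonal bounding Δ. There are $(qn/\varepsilon)^{O(qm)}$ states.

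Admissibility is equivalent to the following conditions for each j. Each involves one triangle or two adjacent triangles.

- The root's piece contains a_j. For every other selected triangle, its neighbor toward the root is selected.
- Adjacent pieces share a seam.
- If σ_j ∩ Δ has positive length, it lies in the piece of Δ.
- The base σ_j avoids the interiors of pieces and the relative interiors of seams.
- Equation (2) holds in both directions across each diagonal.

Costs are sums of terms for triangles and diagonals. The score is also additive. A point in the interior of Δ is generically seen exactly when it lies on a generic line that meets one of the q pieces of Δ or belongs to one of its views. The classes of lines through a point are constant on each open cell of the arrangement of lines through pairs of points of X. So the generically seen area in Δ is a sum of cell areas, computable exactly from the state.

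Now run the usual dynamic program on the dual tree. For each rooted subtree, state of its top triangle and vector of accumulated costs, store the largest accumulated score. There are $(L/\delta)^{O(q)}$ cost vectors. ∎

## 5. Proof of Theorem 3

An interior depot need not lie on the boundary of the rounded region. We handle this by cutting each tour into few arcs and rounding each arc separately. First we bound the number of edges.

**Lemma 9.** For every tour γ through s, there is a tour γ′ through s with O(n²) edges such that |γ′| ≤ |γ| and V(γ)∖V(γ′) has area zero.

*Proof.* Consider x ∈ V(γ)∖V(s) on no line through two points among s and the vertices of P. The first edge of π(x,s) ends at a reflex vertex v. Its extension beyond v is a chord w_x, the window of V(x) that separates V(x) from s. Let A_x be the side of w_x not containing s. Then γ meets A_x. Moreover, every tour through s that meets A_x meets w_x, and so sees x.

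Chords from the same vertex v do not cross. The corresponding sets A_x therefore form at most two chains under inclusion, one for each edge at v. By compactness, for each chain some point of γ lies in all its sets. Join s and these at most 2n points by shortest paths, in their order along γ. ∎

The case L = 0 is trivial. Consider any tours through the depots that respect the budgets. By Lemma 9, assume that each has at most M = O(n²) edges. We treat each tour γ, with depot s, as follows. Let I be the vertical segment of length εL going up from s.

**Case 1: I meets ∂P.** Let s′ be the first point where it does. Add the detour s, s′, s to γ. Regard the result as one arc from s′ to itself, with base {s′} and side S = P.

**Case 2: I lies in the interior of P.** Put J = 2(n+M), and consider the J horizontal lines at heights jεL/J above s, for j = 1,…,J. At least J/2 of them avoid the vertices of P and γ. An edge of length λ crosses at most λJ/(εL) + 1 of the lines. So one of the lines avoiding the vertices is crossed at most (J/ε + M)/(J/2) ≤ 2/ε + 1 times.

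Let s′ be the point of I on that line, and let c be the horizontal chord through s′. Add the detour s, s′, s. Cut the tour at s′ and at its crossings with c. This gives at most 2/ε + 2 arcs, each contained in a side of c. Extend each arc at both ends along c, toward s′, until the distances of its endpoints from s′ are multiples of ε²L. Its base is the segment between its endpoints.

**Rounding.** In either case we have at most 2.2/ε arcs α_j. They concatenate to a tour through s′, and Σ|α_j| ≤ |γ| + 6.4εL. Close each α_j with its base σ_j = a_jb_j. The resulting tour has length at most 2|α_j| ≤ 4L. Apply Lemma 5, with anchor a_j and the side containing α_j, to obtain K_j.

The base lies in K_j and on the boundary of that side, so σ_j ⊆ ∂K_j. Since |σ_j| ≤ |α_j|,

$$\sum_j\big(\operatorname{cost}(K_j)-|\sigma_j|\big)+2|ss'|\le\sum_j\big((1+2\varepsilon)|\alpha_j|+26\varepsilon^2L\big)+2\varepsilon L\le|\gamma|+70\varepsilon L.\tag{3}$$

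The K_j together contain a neighborhood of γ in P: at a crossing with c, the two incident arcs supply the two sides. By Lemmas 6 and 7, the patchworks of all k watchmen form an admissible tuple whose score is at least the area seen by the original tours. Each cost is at most 5L.

**The algorithm.** For each watchman, enumerate the choices of s′ and of the cyclic sequence of base endpoints, starting at s′ and staying within distance L of it. There are $(n/\varepsilon)^{O(1/\varepsilon)}$ choices, with q = O(1/ε) bases in total. Apply Lemma 8 to each choice. Keep a tuple of maximum score among those for which the left side of (3) is at most B_i + 70εL for every watchman i.

Each base σ_j is a subpath of the tour ∂K_j, because that tour repeats no point other than vertices of P. Deleting it leaves a path from a_j to b_j. By Lemma 4(b), for every direction u, the union of the u-fibers meeting this path contains σ_j. So the path still sees all of V(K_j).

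Concatenate these paths and add the detour to the depot. The resulting tours have lengths at most B_i + 70εL and see an area at least equal to the score. Replacing ε by ε/70 proves Theorem 3. ∎

## 6. Proof of Theorem 1

We use two standard results [3]. Both apply to formulas with a fixed number of real variables and polynomials with rational coefficients.

- Quantifiers can be eliminated in polynomial time.
- A cylindrical algebraic decomposition adapted to given formulas, with an algebraic sample point in each cell, can be computed in polynomial time.

**Finding the scale.** Let r* be the least r ≥ 0 for which there are g₁,…,g_k ∈ P such that every point of P sees a point within Euclidean distance r of some g_i. In the anchored case, require g_i = s_i. The minimum exists by compactness.

This condition is a first-order formula with O(k) variables. If r* = 0, we can therefore compute k stationary guards, with algebraic coordinates, in polynomial time. Otherwise r* is a root of an integer polynomial of polynomial size, and so $r^*\ge2^{-N^{O(1)}}$.

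Fix a solution within a factor 1 + ε of the infimum. Its longest tour has length between r* and O(|∂P|). By trying $N^{O(1)}$ powers of two, we may assume that this length lies in (L/2, L].

**The anchored case.** Apply Theorem 3 to all budget vectors with entries in {0, εL, 2εL, …, L}. Keep the outputs that see all of P. The region seen by finitely many tours is closed, so seeing the full area is the same as seeing P.

For one budget vector, each output tour is at most 2εL longer than the corresponding tour of the fixed solution. The best output is thus a (1 + O(ε))-approximation for either objective. It is enough to compare lengths within a factor 1 + ε.

**The floating case.** We compute polynomially many tuples of depots, one of which is good enough.

Choose a point a_i on each tour γ_i of the fixed solution, and write **a** = (a₁,…,a_k) ∈ ℝ^{2k}. Lemma 5 with S = P gives tours ∂K_i that see P, with cost(K_i) ≤ |γ_i| + O(εL).

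Each vertex of these tours is the crossing point of two grid or triangulation lines. So it has the form p(**a**), where p belongs to a family Ξ of $(n/\varepsilon)^{O(1)}$ rational affine maps. We can list Ξ without knowing **a**.

Treat **a** and x ∈ ℝ² as variables. For p, p′ ∈ Ξ and integers 0 ≤ j ≤ 5L/δ, consider the conditions:

- x ∈ P;
- the segment p(**a**)p′(**a**) lies in P;
- this segment has length at most jδ;
- x sees a point of this segment.

Compute a cylindrical decomposition of ℝ^{2k} × ℝ² adapted to all of them. Let **a**′ be the sample point of the cell of ℝ^{2k} that contains the true **a**. By cylindricity, for every x′ there is an x such that (**a**′, x′) and (**a**, x) satisfy the same conditions.

Evaluate the vertices of the tours ∂K_i at **a**′ instead of **a**. The new tours lie in P, see all of P, and have lengths at most cost(K_i).

Now enumerate all sample points **a**′ and all p₁,…,p_k ∈ Ξ with p_i(**a**′) ∈ P. Replace each p_i(**a**′) by a rational point of the same triangle within distance εL, and run the anchored algorithm with these depots. For one choice, the depots lengthen each of the tours above by at most 2εL. Rescaling ε completes the proof. ∎

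## 7. Proof of Theorem 2

We first treat k = 2. Notation from Sections 2–6 is no longer in force.

The reduction forces each watchman to follow a tiny convex polygon. Pushing one of its vertices outward increases its length to first order, whereas sliding the vertex sideways does not. A vertex can therefore meet either of two visibility demands almost for free, but must pay to meet both.

### 7.1 A combinatorial problem

A *port graph* has as its vertices, called *ports*, distinct points (c,r) with nonnegative integer coordinates. It has two kinds of edges.

- A *vertical* edge joins (c,r) to (c,r+1).
- A *horizontal* edge joins (c,r) to (c+g,r), where g ∈ {1,2}. Each row has at most one horizontal edge, and every other port of that row is at distance at least g from it.

A *group* is either the *pair* of endpoints of a horizontal edge, or a *single* port on no horizontal edge. Ports and groups in even rows belong to watchman 1, and those in odd rows belong to watchman 2. A *cover* is a set of ports containing an endpoint of every vertical edge. It *pays* for each group that it contains entirely.

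**Lemma 10.** Given a port graph with polynomially bounded coordinates and an integer t at most the number of ports, it is NP-hard to distinguish the following cases.

- **Yes:** some cover pays for at most t groups of each watchman.
- **No:** every cover pays for at least 2t + 1 groups in total.

*Proof.* Write α for the independence number. In a port graph G′, the least number of groups paid for is the number of groups minus α(G′). Indeed, choosing one port outside the cover from each unpaid group gives an independent set. Conversely, the complement of an independent set is a cover, with one unpaid group for each element of the set.

We reduce from independent set in a planar graph G without isolated vertices [8]. Every planar graph has a polynomial-time computable visibility representation [13]: vertices are disjoint vertical segments, and each edge is a horizontal segment meeting only the segments of its two endpoints. After perturbing and renumbering, the N vertices occupy columns 0, 4, …, 4N−4, and the edges occupy distinct rows 0, 1, 2, ….

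Put B = 4N. If the edges at a vertex have lowest row j₁ and highest row j₂, replace the vertex by a vertical path in its column, from row Bj₁ to row Bj₂ + B − 2.

Replace the edge in row j between columns a < b by a staircase from (a, Bj) to (b, Bj+b−a−2). It first steps right by 2, and then alternates unit steps up and right. Different staircases use disjoint rows. No vertex path strictly between columns a and b meets the rows of this staircase. So the result G′ is a port graph.

A vertex path has 2ℓ + 1 ports for some ℓ, and staircases attach only to its even rows. An independent set contains ℓ + 1 of these ports only if it contains all the even ones. It can always contain the ℓ odd ones instead.

A staircase has 2ℓ inner ports for some ℓ. An independent set can contain ℓ of them unless it contains both ends of the staircase, in which case the maximum is ℓ − 1.

Let κ be the sum of all these numbers ℓ, and let e(A) be the number of edges of G inside a vertex set A. Then

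$$\alpha(G')=\kappa+\max_A\,(|A|-e(A))=\kappa+\alpha(G).$$

So it is NP-hard to decide whether some cover pays for at most t groups.

Finally, add t isolated vertical edges in new rows. This raises the minimum payment by exactly t. If an old cover pays for c₁ and c₂ groups of the two watchmen, with c₁ + c₂ ≤ t, cover t − c₁ new edges by watchman 1 and the other c₁ by watchman 2. ∎

### 7.2 Two convex polygons

Let W be the largest column number plus 10. Give the port p = (c,r) the index σ_p = c + Wr, and let H = 10(W + max σ_p). There are at most H ports. We may assume that H is large, and asymptotic notation refers to H → ∞. Set

$$\tau=H^{-7},\quad \xi=H^{-8},\quad \zeta=H^{-9},\quad \eta=H^{-10},\quad \rho=H^{-12}.$$

Write ν(θ) = (cos θ, sin θ) and ν′(θ) = (−sin θ, cos θ). For a port p of watchman i, put

$$\theta_p=(i-1)\pi-\arctan(\sigma_p/H).$$

Give each group Γ a center θ_Γ and a half-width β_Γ, and each port p ∈ Γ a demand τ_p:

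| Γ | θ_Γ | β_Γ | τ_p |
|---|---|---|---|
| single {p} | θ_p | 1/(4H) | τ/(2 sin β_Γ) |
| pair {p,p′}, θ_p < θ_{p′} | (θ_p + θ_{p′})/2 | θ_{p′} − θ_p | τ/(4 sin(β_Γ/2)) |

On the relevant range, the derivative of arctan(σ/H) lies between 0.99/H and 1/H. Indices in different rows differ by at least 10. Together with the spacing rule for port graphs, this shows that the intervals [θ_Γ − β_Γ, θ_Γ + β_Γ] are disjoint, with gaps at least 1/(5H).

Let Q_i be the polygon of perimeter 1, circumscribed about a circle centered at the origin, whose outer edge normals have the following angles:

- θ_Γ ± β_Γ, for all groups Γ of watchman i;
- ±π/4, ±π/2 and ±3π/4.

It has O(H) edges, each of length Ω(1/H). Its support function is $h_i(\theta)=\max_{x\in Q_i}\langle\nu(\theta),x\rangle$.

For a vertex q, let φ_q be the *bisector* of the normal angles of its two edges. Each group Γ corresponds to a vertex with bisector θ_Γ. All bisectors are at least π/8 away from ±π/2. Each Q_i has bisectors 3π/8, 5π/8, and one of 0 and π.

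We need the following discrete form of Cauchy's perimeter formula.

**Lemma 11.** Let ω₀ < ω₁ < … < ω_M = ω₀ + 2π, and put μ_j = (ω_{j−1} + ω_j)/2. A closed polygonal curve γ with support function h satisfies

$$|\gamma|\ge\sum_{j=1}^M2\sin\frac{\omega_j-\omega_{j-1}}2\;h(\mu_j).$$

Equality holds for the boundary of a convex polygon whose normal angles all occur among the ω_j. The coefficients sum to at most 2π.

*Proof.* Choose x_j ∈ γ extreme in direction ν(μ_j). These points occur in cyclic order on the boundary of the convex hull, whose length is at most |γ|. With cyclic indices,

$$|\gamma|\ge\sum_j\langle\nu'(\omega_j),x_{j+1}-x_j\rangle=\sum_j\langle\nu'(\omega_{j-1})-\nu'(\omega_j),x_j\rangle.$$

Now use ν′(ω_{j−1}) − ν′(ω_j) = 2 sin((ω_j − ω_{j−1})/2) ν(μ_j). In the stated equality case, x_{j+1} − x_j is zero or is the edge with direction ν′(ω_j). ∎

### 7.3 The polygon P

Put o₁ = (0,0) and o₂ = (W,0). Define the half-planes

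$$\Pi_i(\theta,y)=\{x:\langle\nu(\theta),x-o_i\rangle\ge\rho\,(h_i(\theta)+y)\}.$$

We define two kinds of cones. Each has its apex near a *target* point of height ±H.

**Edge cones.** Consider a vertical edge with port p of watchman 1 and port p′ of watchman 2. Then σ_p − σ_{p′} = ±W. The lines through o₁ and o₂ with normal angles θ_p and θ_{p′} have directions (σ_p, H) and (σ_{p′}, H). They meet at ±(σ_p, H), with the same sign. This point is the target, and different edges have different targets. The cone is

$$\Pi_1(\theta_p,\tau_p-\xi)\cap\Pi_2(\theta_{p'},\tau_{p'}-\xi).$$

It passes between o₁ and o₂. Its walls make an angle Ω(1/H), so its apex is within O(ρH) of the target.

**Vertex cones.** For each vertex q of Q_i, follow the ray from o_i in direction ν′(φ_q) to height ±H. Move the resulting point horizontally by at most ζ, so that its first coordinate lies in ζ(ℤ + i/3). This point is the target. Its direction from o_i is ν′(ψ_q), where |ψ_q − φ_q| = O(ζ).

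The apex is the point of the line ∂Π_i(ψ_q, −ξ) nearest to the target. One wall runs along this line, back past o_i. The other wall passes through o_i + 10ρν(ψ_q). Thus the cone lies in Π_i(ψ_q, −ξ), and it agrees with that half-plane within distance 2ρ of o_i.

**The room and its spikes.** The *room* is the rectangle [−10H, 10H] × [−H+η, H−η]. For each cone, attach to the room the triangular *spike* consisting of the part of the cone between its apex and the nearer horizontal wall. The union is P.

Bisectors of the same Q_i differ by Ω(1/H). Together with the choice of first coordinates, this shows that all targets are at least ζ/3 apart. All walls are bounded away from horizontal, so each spike lies within O(η) = o(ζ) of its target. Hence the spikes are disjoint and P is simple.

Round the vertices of the spikes to multiples of H⁻⁴⁰. The vertices on the horizontal walls stay on those walls. Each spike has height at least η/2 and width Ω(ρη/H), so P remains simple. Redefine each cone by the sides of its rounded spike. Within P, its walls move by O(H⁻⁴⁰·H/η) = o(ρξ). The construction needs O(log H) bits of precision and takes polynomial time.

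Two observations connect cones to visibility.

- The apex of a spike is seen only from its cone. So every solution meets every cone.
- A point of the room in a cone sees the whole room and the whole spike. So tours in the room that together meet all cones form a solution.

In the anchored version, let s_i be o_i + ρq, rounded in the same way, where q is the vertex of Q_i with bisector 3π/8.

### 7.4 Yes instances

Let S be a cover that pays for at most t groups of each watchman. Displace the vertex q of a group Γ by

$$z_q=\begin{cases}\dfrac{\tau}{2\sin\beta_\Gamma}\,\nu(\theta_\Gamma)&\text{if }\Gamma\subseteq S,\\[2ex] \pm\dfrac{\tau_p}{\sin(\beta_\Gamma/2)}\,\nu'(\theta_\Gamma)&\text{if }\Gamma\text{ is a pair and }\Gamma\cap S=\{p\},\end{cases}$$

where the sign is that of θ_p − θ_Γ. Put z_q = 0 at all other vertices. Direct substitution gives

- ⟨ν(θ_p), z_q⟩ = τ_p for each p ∈ Γ ∩ S;
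- ⟨ν(φ_q), z_q⟩ ≥ 0;
- |z_q| = O(τH²).

Let γ_i visit the points o_i + ρ(q + z_q) in cyclic order. The first property shows that the tours meet all edge cones, because S is a cover. The other two show that they meet all vertex cones. In each case there is a margin of (1 − o(1))ρξ, which absorbs the rounding. So the tours form a solution.

For v ≠ 0 we have |v + w| ≤ |v| + ⟨v/|v|, w⟩ + |w|²/(2|v|). Apply this to every edge of Q_i. The linear terms at the vertex of Γ add up to 2 sin β_Γ ⟨ν(θ_Γ), z_q⟩. This equals τ if Γ ⊆ S, and 0 otherwise. The quadratic terms total O(H·τ²H⁴·H) = o(τ). Therefore

$$|\gamma_i|\le\rho\,\big(1+(t+o(1))\tau\big)\qquad(i=1,2).\tag{4}$$

A detour to the rounded depot costs o(ρτ), so (4) also holds in the anchored version.

### 7.5 No instances

Consider any solution of total length at most 3ρ. We first locate its tours.

Inside P, each vertex cone of Q_i lies within O(ρ) of a line through o_i. Three of these lines, those for the bisectors 3π/8, 5π/8, and 0 or π, make angles Ω(1) with one another. One of the two tours meets two of these three cones. That tour lies within O(ρ) of o_i.

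This holds for i = 1 and i = 2, so we may number the tours such that γ_i lies within O(ρ) of o_i. The lines of all vertex cones are bounded away from horizontal, so no vertex cone of Q_i meets the other tour. Hence γ_i meets all vertex cones of Q_i.

Define

$$y_i(\theta)=\frac1\rho\max_{x\in\gamma_i}\langle\nu(\theta),x-o_i\rangle-h_i(\theta).$$

This function is O(1)-Lipschitz. For every vertex q of Q_i we have y_i(ψ_q) ≥ −2ξ, and therefore y_i(φ_q) ≥ −3ξ.

Let S contain each port p, of watchman i say, for which y_i(θ_p) ≥ τ_p − 2ξ. Since every edge cone is met, S is a cover. Suppose it pays for c_i groups of watchman i.

Apply Lemma 11 to (γ_i − o_i)/ρ. As the angles ω_j, use the normal angles of Q_i and the centers θ_Γ of its paid pairs. Subtract the corresponding equality for Q_i. This bounds |γ_i|/ρ − 1 from below by a weighted sum of values of y_i, with the following terms.

- A paid single {p} contributes 2 sin β_Γ · y_i(θ_p).
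- A paid pair {p,p′} contributes 2 sin(β_Γ/2)·(y_i(θ_p) + y_i(θ_{p′})).
- Every other term is evaluated at a bisector φ_q.

By the choice of τ_p, and because the weights sum to at most 2π, we obtain |γ_i|/ρ ≥ 1 + c_iτ − 6πξ. In a No instance, c₁ + c₂ ≥ 2t + 1, and so

$$|\gamma_1|+|\gamma_2|\ge2\rho\,\big(1+(t+\tfrac12-o(1))\tau\big).\tag{5}$$

Since tτ = o(1), this also holds for solutions of total length greater than 3ρ.

### 7.6 Conclusion of the proof

By (4) and (5), the threshold ρ(1 + (t + ¼)τ) separates Yes from No instances for min-max. Twice this threshold separates them for min-sum. Scaling by 4H⁴⁰ turns all coordinates and thresholds into polynomially bounded integers.

The ratio between the No and Yes bounds exceeds 1 + τ/3. Since 1/τ is polynomial in the size of the instance, an FPTAS would distinguish the two cases in polynomial time.

For k > 2, attach k − 2 disjoint L-shaped corridors to the right wall of the room, each a translate of ([0,10] × [0,1]) ∪ ([9,10] × [0,10]). No cone meets a corridor. One stationary watchman at the elbow sees a whole corridor, and in the anchored version we put a depot there.

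The corner (9,10) is visible only from the second leg of its corridor. So if all tours are shorter than 1, each corridor contains a tour of its own, and only two tours remain for the cones. The same bounds then apply. ∎

## 8. Remaining questions

The anchored hardness proof uses two distinct interior depots, so it is consistent with the FPTAS of [10] for a common boundary depot. It does not decide whether distinct boundary depots admit an FPTAS. It also remains open whether the exponent of n in Theorem 1 can be made independent of ε.
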